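\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\let\ge=\geqslant
\let\le=\leqslant
\let\ptl=\partial
\let\eps=\varepsilon
\let\Om=\Omega

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\sph}{\mathbb{S}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof in Euclidean cones]{A short proof of the
existence theorem \\ for isoperimetric regions in Euclidean cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ritor\'e and Rosales proved that a smooth Euclidean cone either contains
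isoperimetric regions of every volume or has the same isoperimetric profile
as a half-space. We derive this theorem from the direct method and one
inequality, which follows from the Euclidean Sobolev inequality by a finite
partition of unity. The proof needs no regularity theory, no decomposition of
minimizing sequences and no isoperimetric inequality for small volumes. It
applies to cones with $C^1$ boundary, and it shows that all minimizing
sequences are precompact unless the two profiles agree.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $C$ be a domain of the unit sphere $\sph^n\subset\rr^{n+1}$, $n\ge1$, and
let $M=\{\lambda x:\lambda>0,\ x\in C\}$ be the open cone over $C$. The
\emph{isoperimetric profile} of $M$ is
\[
I_M(V)=\inf\{\pp(\Om):\Om\subset M,\ \vol(\Om)=V\},\qquad V>0,
\]
where the perimeter $\pp(\Om)$ counts only the part of the boundary of $\Om$
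that lies in $M$. A set attaining the infimum is an \emph{isoperimetric
region}. Such a set is not provided by the direct method alone, because a
minimizing sequence may carry volume to infinity.

In a convex cone the balls centered at the vertex are minimizers, as
P.-L.~Lions and F.~Pacella showed in \cite{lp}. For an arbitrary cone with
$\ptl C$ smooth, the main result of M.~Ritor\'e and C.~Rosales \cite{rr},
Theorem~3.4, is the following: \emph{if some volume admits no isoperimetric
region in $M$, then $I_M$ is the profile of the half-space}. The purpose of
this note is to give a simpler proof of that theorem.

The proof in \cite{rr} has two parts. First, a minimizing sequence is cut
along suitable spheres into a convergent and a divergent piece, and the limit
of the convergent piece is shown to be isoperimetric for its own volume
(\cite{rr}, Theorem~2.1). This uses volume-restoring deformations and the
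regularity theory of minimizers. Second, the divergent piece is cut into
infinitely many annular pieces, and each is estimated by the inequality for
small volumes of P.~B\'erard and D.~Meyer \cite{bm}. M.~Ritor\'e and
E.~Vernadakis \cite{rv} follow the same scheme in their work on conically
bounded convex bodies.

Related theorems are known for Sobolev quotients. M.~Clapp and F.~Pacella
\cite{cp} studied the existence of extremals in nonconvex cones for gradients
in $L^2$. For gradients in $L^r$, $1<r<n+1$, A.~I.~Nazarov and N.~V.~Rastegaev
\cite{nr}, Theorem~2, proved that the infimum of the quotient in a $C^1$ cone
is attained if it is smaller than in the half-space. V.~Bouchez and J.~Van
Schaftingen \cite{bvs}, Proposition~3.1, have a criterion of this kind for
functions of bounded variation in a bounded domain. These last two results
rest on the concentration-compactness lemma for measures, in variants of the
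form given by P.-L.~Lions, F.~Pacella and M.~Tricarico \cite{lpt}.

In Section~\ref{sec:far} we prove an inequality valid for every set of finite
perimeter (Proposition~\ref{prop:far}). It says that the volume lying far from
the vertex costs almost as much perimeter as it would in a half-space,
\emph{in addition} to the perimeter spent near the vertex. The reason is that
finitely many thin cones cover $M$, and in each of them $\ptl M$ is almost
flat. A partition of unity subordinate to these cones can be taken constant
along rays, so its gradient decays like $1/|x|$.

In Section~\ref{sec:existence} we pass to the limit in this inequality along a
minimizing sequence, and the theorem follows in a few lines
(Theorem~\ref{th:main}). The sets of the sequence are never cut or deformed,
and we need no minimality or regularity of their limit before knowing that it
has full volume. The two existence criteria of \cite{rr} are then recovered
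together in Corollary~\ref{cor:criterion}. The classification of stable
regions in convex cones, which forms a separate part of \cite{rr}, is not
treated here.

The individual devices are classical. Patching almost sharp Sobolev
inequalities by a partition of unity is the method of T.~Aubin \cite{aubin},
and Lemma~\ref{lem:ray} is a conical version of \cite{bvs}, Lemma~2.1.
Comparing the infimum with the cost of the mass lost at infinity is an idea of
P.-L.~Lions \cite{lions}; see J.~Chabrowski \cite{chab} for its form with
cut-off functions. What this note contributes is the observation that, in a
cone, they combine into one inequality which replaces both parts of the
original proof.

\subsection*{Notation and preliminaries}
We assume only that $\ptl C$ is of class $C^1$: near each of its boundary
points, $C$ is one side of a $C^1$ hypersurface of $\sph^n$. We also assume
$\ptl C\ne\emptyset$. Otherwise $C=\sph^n$, round balls are isoperimetric, and
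there is nothing to prove.

We write $B(x,r)$ for an open Euclidean ball, $B_r=M\cap B(0,r)$, and
$\chi_\Om$ for the characteristic function of $\Om$. Supports are closed
subsets of $\rr^{n+1}$. For $\Om\subset M$ measurable and $U\subset M$ open,
\[
\pp(\Om,U)=\sup\Big\{\int_\Om\operatorname{div}Y:
Y\in C_0^\infty(U,\rr^{n+1}),\ |Y|\le1\Big\},\qquad \pp(\Om)=\pp(\Om,M).
\]
A set has \emph{finite perimeter} if $\vol(\Om)$ and $\pp(\Om)$ are finite. In
that case $\pp(\Om,\cdot)$ extends to a finite measure on $M$. With
$\mathbf{c}_n=\hh^n(\sph^n)$, we put
\[
q=\frac{n}{n+1},\qquad p=\frac1q,\qquad
d_n=\Big(\frac{\mathbf{c}_n}{2}\Big)^{1/(n+1)}(n+1)^{q}.
\]
The profile of a half-space $H$ is $I_n(V)=d_nV^q$, attained by half-balls.

We use three standard facts.
\begin{enumerate}
\item[(A)] \emph{Compactness and semicontinuity} (\cite{afp}, Theorem~3.23 and
Remark~3.5). If the perimeters $\pp(\Om_k)$ are bounded, then along a
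subsequence $\chi_{\Om_k}\to\chi_\Om$ almost everywhere for some
$\Om\subset M$, and $\pp(\Om,U)\le\liminf_k\pp(\Om_k,U)$ for every open
$U\subset M$.

\item[(B)] \emph{Approximation} (\cite{afp}, Theorem~3.9). If $\Om$ has finite
perimeter and $U\subset M$ is open, there are $u_j\in C^\infty(U)\cap
W^{1,1}(U)$ converging to $\chi_\Om$ in $L^1(U)$ and almost everywhere in $U$,
with $\int_U|\nabla u_j|\to\pp(\Om,U)$.

\item[(C)] \emph{The sharp Sobolev inequality} \cite{ff}. For $u\in
W^{1,1}(\rr^{n+1})$ one has
$2^{1/(n+1)}d_n\|u\|_{L^p}\le\int|\nabla u|$. By even reflection, it follows
that
\begin{equation}
\label{eq:half}
d_n\,\|v\|_{L^p(H)}\le\int_H|\nabla v|,\qquad v\in W^{1,1}(H).
\end{equation}
\end{enumerate}

\section{An isoperimetric inequality far from the vertex of a cone}
\label{sec:far}

We first check that \eqref{eq:half} almost holds in $M$ for functions
supported near a ray.

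\begin{lemma}
\label{lem:ray}
Let $0<b<d_n$. Every $z\in\overline C$ belongs to an open cone
$U\subset\rr^{n+1}\setminus\{0\}$ such that
\[
b\,\|u\|_{L^p(M)}\le\int_M|\nabla u|
\]
for all $u\in C^1(M)\cap W^{1,1}(M)$ with $\supp u\subset U$.
\end{lemma}

\begin{proof}
If $z\in C$, take $U=M$, extend $u$ by zero and apply (C).

Let $z\in\ptl C$, and write $b=d_n/(1+\eps)$. Choose orthonormal coordinates
$(s,w,t)\in\rr\times\rr^{n-1}\times\rr$ in which $z=(1,0,0)$ and the inner
normal to $C$ at $z$ is $(0,0,1)$. Near $z$, the section $M\cap\{s=1\}$ is
given by $t>g(w)$, where $g$ is $C^1$, $g(0)=0$ and $\nabla g(0)=0$. Put
$y=(s,w)$ and $f(y)=s\,g(w/s)$. For small $\delta>0$ we then have
\[
M\cap U=\{t>f(y)\}\cap U,\qquad\text{where }
U=\{|w|<\delta s,\ |t|<\delta s\}.
\]
The gradient of $f$ is continuous, is constant along rays and vanishes at
$(1,0)$. After reducing $\delta$, the function $f$ is therefore
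$\eps$-Lipschitz on the convex set $\{|w|<\delta s\}$. Extend it from this set
to an $\eps$-Lipschitz function on $\rr^n$.

Since $\supp u\subset U$, we may regard $u$ as a $C^1$ function on
$\{t>f(y)\}$ that vanishes outside $U$. The shear $T(y,t)=(y,t+f(y))$
preserves volume and maps $H=\{t>0\}$ onto $\{t>f(y)\}$. The function
$v=u\circ T$ is locally Lipschitz on $H$, and $|\nabla v|\le(1+\eps)\,|\nabla
u|\circ T$ almost everywhere. Hence $v\in W^{1,1}(H)$, and \eqref{eq:half}
gives
\[
d_n\|u\|_{L^p(M)}=d_n\|v\|_{L^p(H)}\le\int_H|\nabla v|
\le(1+\eps)\int_M|\nabla u|.\qedhere
\]
\end{proof}

Adding finitely many of these inequalities gives the estimate we need.

\begin{proposition}
\label{prop:far}
Let $0<b<d_n$. There is a constant $A$, depending only on $M$ and $b$, such
that every set $\Om\subset M$ of finite perimeter satisfies
\begin{equation}
\label{eq:far}
\pp(\Om,B_R)+b\,\vol(\Om\setminus B_{2R})^q\le\pp(\Om)+\frac{A}{R}\,\vol(\Om)
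\qquad\text{for all }R>0.
\end{equation}
\end{proposition}

\begin{proof}
All four terms are multiplied by $\lambda^n$ when $(\Om,R)$ is replaced by
$(\lambda\Om,\lambda R)$, so we may take $R=1$.

Cover the compact set $\overline C$ by cones $U_1,\dots,U_m$ given by
Lemma~\ref{lem:ray}. Choose smooth functions $\psi_i\ge0$ on $\sph^n$ with
$\supp\psi_i\subset U_i$ and $\sum_i\psi_i=1$ on $\overline C$. Choose also a
smooth $\eta:\rr\to[0,1]$ equal to $0$ on $(-\infty,3/2]$ and to $1$ on
$[2,\infty)$. The functions
\[
\varphi_i(x)=\eta(|x|)\,\psi_i(x/|x|)
\]
are smooth, nonnegative and supported in $U_i\cap\{|x|>1\}$. Their sum is at
most $1$ on $M$ and equals $1$ on $M\setminus B_2$. They are homogeneous of
degree zero for $|x|\ge2$, so $A=\sup\sum_i|\nabla\varphi_i|$ is finite.

Let $W=M\cap\{|x|>1\}$ and $u\in C^\infty(W)\cap W^{1,1}(W)$. Each
$\varphi_iu$, extended by zero to $M$, is admissible in Lemma~\ref{lem:ray}.
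By the triangle inequality in $L^p$ and the product rule,
\[
b\,\|u\|_{L^p(M\setminus B_2)}\le\sum_i b\,\|\varphi_iu\|_{L^p(M)}
\le\sum_i\int_M|\nabla(\varphi_iu)|\le\int_W|\nabla u|+A\int_W|u|.
\]
Apply this to the approximations of $\chi_\Om$ in $W$ provided by (B). Fatou's
Lemma yields
\[
b\,\vol(\Om\setminus B_2)^q\le\pp(\Om,W)+A\vol(\Om).
\]
Since $B_1$ and $W$ are disjoint, $\pp(\Om,B_1)+\pp(\Om,W)\le\pp(\Om)$, and
\eqref{eq:far} follows.
\end{proof}

\section{Convergence of minimizing sequences and existence of isoperimetric
regions}
\label{sec:existence}

Let $c=I_M(1)$. The dilation of ratio $\lambda$ preserves $M$, and it
multiplies perimeters by $\lambda^n$ and volumes by $\lambda^{n+1}$. Thus
$I_M(V)=c\,V^q$, and so
\begin{equation}
\label{eq:iso}
\pp(\Om)\ge c\,\vol(\Om)^q
\end{equation}
for every $\Om\subset M$ of finite volume. For the same reason, it is enough
to study minimizers and minimizing sequences of volume $1$.

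The easy half of the comparison with the half-space (\cite{rr},
Proposition~3.3) is obtained by testing with balls.

\begin{proposition}
\label{prop:upper}
We have $c\le d_n$, that is, $I_M\le I_n$.
\end{proposition}

\begin{proof}
Fix $z\in\ptl C$ and let $D_r=M\cap B(z,r)$. As $\ptl M$ has a tangent
hyperplane at $z$, when $r\to0$ we have
\[
\frac{\pp(D_r)}{r^n}=\frac{\hh^n(M\cap\ptl B(z,r))}{r^n}
\to\frac{\mathbf{c}_n}{2},\qquad
\frac{\vol(D_r)}{r^{n+1}}\to\frac{\mathbf{c}_n}{2(n+1)}.
\]
Hence $\pp(D_r)/\vol(D_r)^q\to d_n$, and we conclude by \eqref{eq:iso}.
\end{proof}

We come to the theorem of Ritor\'e and Rosales.

\begin{theorem}
\label{th:main}
Let $M\subset\rr^{n+1}$ be the cone over a domain of $\sph^n$ with $C^1$
boundary. If some volume admits no isoperimetric region in $M$, then
$I_M=I_n$.

More precisely, if $I_M\ne I_n$ and $V>0$, then every sequence of sets of
volume $V$ whose perimeters tend to $I_M(V)$ has a subsequence converging in
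$L^1(M)$ to an isoperimetric region of volume $V$.
\end{theorem}

\begin{proof}
Suppose $I_M\ne I_n$. By Proposition~\ref{prop:upper} we can fix $b$ with
$c<b<d_n$. Let $\vol(\Om_k)=1$ and $\pp(\Om_k)\to c$. By (A), we may assume
that $\chi_{\Om_k}\to\chi_\Om$ almost everywhere. Put $v=\vol(\Om)$, so that
$v\le1$ by Fatou's Lemma. For each $R>0$, dominated convergence on $B_{2R}$
gives
\[
\vol(\Om_k\setminus B_{2R})\to1-\vol(\Om\cap B_{2R})\ge1-v.
\]
Write \eqref{eq:far} for $\Om_k$. Letting $k\to\infty$, with the help of (A),
and then $R\to\infty$, we obtain
\begin{equation}
\label{eq:limit}
\pp(\Om)+b\,(1-v)^q\le c.
\end{equation}
Now \eqref{eq:iso} and the inequality $t^q\ge t$ on $[0,1]$ imply
\[
c\ge c\,v^q+b\,(1-v)^q\ge c\,v+b\,(1-v)=c+(b-c)(1-v).
\]
Since $b>c$, this forces $v=1$. Then $\pp(\Om)\le c$ by \eqref{eq:limit}, so
$\Om$ is an isoperimetric region of volume $1$. Finally,
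$\|\chi_{\Om_k}-\chi_\Om\|_{L^1(M)}=2\vol(\Om\setminus\Om_k)\to0$ by dominated
convergence on $\Om$.
\end{proof}

\begin{remark}
The condition $I_M\ne I_n$ in the second statement is necessary. If $c=d_n$,
dilate the sets $D_r$ of Proposition~\ref{prop:upper} to unit volume. As
$r\to0$ they form a minimizing sequence that leaves every bounded set.
\end{remark}

We end with a criterion that contains Propositions~3.5 and~3.6 of \cite{rr}.

\begin{corollary}
\label{cor:criterion}
Assume that $\vol(M\cap B(x,r))\le\frac12\vol(B(x,r))$ for some
$x\in\overline M$ and some $r>0$. Then $M$ contains isoperimetric regions of
every volume.

This applies if $\hh^n(C)\le\mathbf{c}_n/2$, in particular to convex cones,
and also if $M$ has a local supporting hyperplane at some point of
$\ptl M\setminus\{0\}$.
\end{corollary}

\begin{proof}
If the conclusion fails, then $I_M=I_n$ by Theorem~\ref{th:main}, and by
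scaling no subset of $M$ is isoperimetric. The function $V(t)=\vol(M\cap
B(x,t))$ is positive and locally Lipschitz for $t>0$, and almost everywhere
\[
V'(t)=\pp(M\cap B(x,t))>d_n\,V(t)^q.
\]
This means that $(V^{1/(n+1)})'>d_n/(n+1)$. Integration gives
\[
V(r)>\Big(\frac{d_n\,r}{n+1}\Big)^{n+1}=\frac12\vol(B(x,r)),
\]
contrary to the assumption. For the last assertion take $x=0$ in the first
case. In the second, let $x$ be the point of support and take $r$ small.
\end{proof}

\end{document}
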